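\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\te}{\tilde\eta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\operatorname{Lie}}

\title{On Hilbert's fourth problem for sub-Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hilbert's fourth problem asks for all metrics in which straight segments are shortest. We replace the segments by the length minimizers of a sub-Riemannian metric, and assume only that the unknown metric is continuous. For distributions of arbitrary step without Cauchy characteristics we find all solutions near a generic point: they are finite sums of explicit pseudometrics attached to warped product decompositions. Such a sub-Riemannian distance is therefore determined by its minimizers, locally and up to a constant, exactly when it is nowhere a warped product. For an arbitrary distribution, all sub-Riemannian metrics on it have this property exactly when the distribution is nowhere a product. On Carnot groups without a Euclidean factor the description is global.
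\end{abstract}

\maketitle

\section{Introduction}

\subsection{Metrics with prescribed shortest paths: the classical case}
Hilbert's fourth problem asks for the metrics on a convex domain of $\R^n$ in which straight segments are shortest paths. There are very many of them. Busemann \cite{Bus} obtained one from every suitable measure on the space of hyperplanes, by measuring the hyperplanes that separate two points. Pogorelov \cite{Pog} and Szab\'o \cite{Sz} developed this construction into a general solution.

One can replace the segments by the geodesics of a Riemannian metric. If the unknown metric is Riemannian too, the local answer near a generic point is due to Levi-Civita \cite{LC}. If the geodesics must also keep their affine parameters, nontrivial solutions exist only on local products, by Eisenhart's theorem \cite{Eis}. Lytchak \cite{Lyt} solved this affine version for maps into arbitrary metric spaces.

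\subsection{The sub-Riemannian problem: warped products and earlier results}
Throughout, $M$ is a connected smooth manifold of dimension $n\ge2$, $D\subset TM$ is a smooth bracket-generating distribution of rank $m$, and $g=\langle\cdot,\cdot\rangle$ is a smooth inner product on $D$. We write $d$ for the sub-Riemannian distance. A \emph{minimizer} is a horizontal curve whose length equals the distance between its endpoints.

\begin{Def}
A \emph{projective pseudometric} of $(M,D,g)$ is a continuous symmetric pseudometric $\rho$ on $M$ such that $\rho(x,z)=\rho(x,y)+\rho(y,z)$ whenever $y$ lies on a minimizer from $x$ to $z$.
\end{Def}

Hilbert's problem for $(M,D,g)$ is to find all projective pseudometrics. It is also the uniqueness question of inverse optimal control: which other costs are minimized by the observed trajectories? Examples come from the following construction.

\begin{Def}\label{elem}
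The \emph{warped product} $B\times_\alpha N$ of sub-Riemannian manifolds, with $\alpha\in C^\infty(B)$, is $B\times N$ with the distribution $D_B\oplus D_N$ and the metric $g_B+e^{2\alpha}g_N$. It is \emph{nontrivial} if both factors have positive dimension. Suppose that $M=B\times_\alpha N$, where $B$ may be a point, and that $N=N_1\times\dots\times N_p$ is a direct product, $p\ge1$. Let $\Psi$ be a seminorm on $\R^p$ that is even in each coordinate. We call
\[
\rho(x,y)=\Psi\bigl(d_{N_1}(x_1,y_1),\dots,d_{N_p}(x_p,y_p)\bigr)
\]
an \emph{elementary pseudometric}. Here $x_j,y_j$ are the projections of $x,y$ to $N_j$.
\end{Def}

Elementary pseudometrics, and hence their finite sums, are projective. The triangle inequality holds because $\Psi$ is monotone on the positive orthant. A minimizer of $M$ projects to a minimizer of $N$, since otherwise its projection could be replaced by a shorter curve traversed at proportional speed. The components of a minimizer of $N$ are minimizers with proportional speeds, and this gives additivity. In particular, on a nontrivial warped product $d+d_N$ is a projective metric that is nowhere a multiple of $d$.

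The earlier work known to us treats the case in which the second metric is sub-Riemannian. Zelenko \cite{Z} classified pairs with the same geodesics on contact and quasi-contact distributions. Jean, Maslovskaya and Zelenko \cite{JMZ1,JMZ2} proved generic rigidity and a product structure for the nilpotent approximation, and proposed analogs of the theorems of Eisenhart and Levi-Civita. Lin and Zelenko \cite{LZ} proved the affine analog for step $2$ distributions with $\mathrm{ad}$-surjective symbols. Sinkule and Zelenko \cite{SZ} recently proved both analogs for all step $2$ distributions. These proofs use that the second Hamiltonian is quadratic. Here the step is arbitrary, and the second metric is not assumed to be quadratic, Finsler, or even Lipschitz.

\section{The role of the Tanaka symbol and the main results}

\subsection{Blocks of the symbol}
Let $D=D^1\subset D^2\subset\cdots$ be the weak derived flag, $D^{j+1}=D^j+[D,D^j]$. Where its ranks are locally constant, the \emph{Tanaka symbol} is the graded nilpotent Lie algebra $\m(q)=\bigoplus_j\m_{-j}(q)$, with $\m_{-j}=D^j/D^{j-1}$. Its simply connected Lie group, with the inner product on $\m_{-1}(q)=D(q)$, is a \emph{Carnot group}.

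A covector $\eta$ annihilating $D(q)$ defines a skew-symmetric operator $A$ on $D(q)$ by $\langle AX,Y\rangle=\eta([X,Y])$. These operators form a space $\A=\A(q)$, which we identify with $\m_{-2}(q)^*$. Their common kernel $D_0(q)$ is the space of \emph{Cauchy characteristics}. It does not depend on $g$. Put
\[
\mathcal C=\{T\in\operatorname{End}D(q):\ T=T^*,\ T|_{D_0}=0,\ T\A\subset\A\}.
\]
For $T,T'\in\mathcal C$ and $A\in\A$, skew-symmetry of $TA$ gives $TA=AT$. Skew-symmetry of $TT'A$ then gives $A[T,T']=0$, so $[T,T']=0$. Thus $\mathcal C$ is a commutative algebra of symmetric operators. It is spanned by the projections onto the summands $D_1,\dots,D_k$ of an orthogonal decomposition
\[
D(q)=D_0\oplus D_1\oplus\dots\oplus D_k .
\]
We call $D_1,\dots,D_k$ the \emph{blocks}. Each has dimension at least two, and different blocks commute in $\m(q)$.

A point is \emph{regular} if the ranks of all $D^j$, of $D_0$ and of $\mathcal C$ are constant near it. Regular points form an open dense set, on which the blocks are locally smooth subbundles. We say that $D$ \emph{has no Cauchy characteristics} if $D_0=0$ at all regular points.

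\subsection{Classification and rigidity}

\begin{theorem}\label{main}
Suppose that $D$ has no Cauchy characteristics, and let $\rho$ be a projective pseudometric of $(M,D,g)$. Then every point of an open dense subset of $M$ has a neighborhood $U$ such that, near the diagonal of $U\times U$, $\rho$ is a finite sum of elementary pseudometrics of $(U,D,g)$.
\end{theorem}

Different summands may come from different warped product decompositions. Call $g$ \emph{metrically rigid} if every projective pseudometric of a connected open subset of $M$ is a constant multiple of $d$ on a neighborhood of each regular point of that subset.

\begin{theorem}\label{rigid}
\begin{enumerate}
\item If $D$ has no Cauchy characteristics, then $g$ is metrically rigid if and only if no open subset of $(M,D,g)$ is a nontrivial warped product.
\item For any $D$, if near each regular point one of the blocks is bracket-generating, then $g$ is metrically rigid.
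\item For any $D$, all sub-Riemannian metrics on $D$ are metrically rigid if and only if no open subset of $(M,D)$ is a product of two distributions on manifolds of positive dimension.
\end{enumerate}
\end{theorem}

Part (2) covers all contact structures, and all rank $2$ structures with $n\ge3$. In the contact case every point is regular. So on a complete contact sub-Riemannian manifold the only projective pseudometrics are the multiples of $d$, in sharp contrast with Euclidean space.

\begin{Coro}\label{carnot}
Let $G$ be a Carnot group whose first layer meets the center trivially. Every projective pseudometric of $G$ equals $\Psi(d_{G_1},\dots,d_{G_p})$ on all of $G\times G$, for some direct product decomposition $G=G_1\times\dots\times G_p$ into Carnot groups and some $\Psi$ as in Definition \ref{elem}.
\end{Coro}

\begin{Coro}\label{affine}
In Theorem \ref{main}, suppose that every minimizer parametrized by arclength has constant $\rho$-speed, or that $\rho$ is the distance of a continuous field of norms on $D$, each differentiable away from zero. Then one can take a single summand, with $B$ a point. In particular, if $\rho$ is not a multiple of $d$ near the given point, $(U,D,g)$ is a nontrivial direct product.
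\end{Coro}

The last corollary is an Eisenhart type theorem in arbitrary step, with an arbitrary second metric. We make no claim on the nowhere dense exceptional sets. When Cauchy characteristics are present we prove rigidity criteria but not a classification; that case includes all Riemannian manifolds.

\section{The Lagrangian of a projective pseudometric and the fundamental system}

Let $X_1,\dots,X_n$ be a local frame such that $X_1,\dots,X_m$ is an orthonormal frame of $D$. For a covector $\eta$ put $u_j=\eta(X_j)$ and $u=\sum_{i\le m}u_iX_i$. Let $\vec h$ be the Hamiltonian field of $h=\frac12|u|^2$ on $\Sigma=\{|u|=1\}$. Its trajectories project to the normal geodesics, with velocity $u$. The covector $\zeta=\eta$ satisfies
\begin{equation}\label{hom}
\vec h\,\zeta(X_j)=\sum_{i\le m}u_i\,\zeta([X_i,X_j]),\qquad 1\le j\le n.
\end{equation}
View \eqref{hom} as a linear equation for $\zeta$ along a trajectory. The successive derivatives of $\zeta(X_1),\dots,\zeta(X_m)$ are linear forms in $\zeta$, with coefficients polynomial in $\eta$. The covector $\eta$ is \emph{ample} if these forms vanish simultaneously only for $\zeta=0$. This condition is open and invariant under scaling. We use three standard facts.

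\begin{itemize}
\item[(G1)] In each cotangent space the non-ample covectors form a proper algebraic subset \cite[Proposition 5.23]{ABR}.
\item[(G2)] Let $\gamma$ be the geodesic of an ample covector and let $t>0$ be small. Near $(\gamma(0),\gamma(t))$ the distance is smooth, and each pair $(x,y)$ is joined by a unique minimizer. It is normal, and its covectors at $x$ and $y$ are $-d_xr$ and $d_yr$, where $r=d(x,y)$ \cite{ABR}.
\item[(G3)] Short normal arcs are minimizers, uniformly for initial covectors in a compact subset of $\Sigma$. In a relatively compact ball centered at $x$, the points joined to $x$ by a normal minimizer are dense \cite{ABB,RT}.
\end{itemize}

Let $\mathcal O$ be the open set of pairs as in (G2) for which all covectors along the arc are ample. Each of the maps $(d_xr,r)$ and $(d_yr,r)$ is a local diffeomorphism from $\mathcal O$ to $\Sigma\times\R$, since the geodesic flow provides its inverse. We write $\nabla$ for the horizontal gradient, and use the subscript $u$ for derivatives along the fibers of $D$.

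Schwartz distributions will be called \emph{generalized functions}. Measures are identified with generalized functions by means of a smooth volume. Generalized functions will be multiplied only by smooth functions and pulled back only by submersions. A generalized function on $M$ killed by all horizontal fields is locally constant. From now on $\rho$ is a projective pseudometric.

\begin{Prop}\label{lagr}
Near any point there are a Radon measure $\mu$ on $M$ and a bounded measurable family of seminorms $f_q$ on $D(q)$ such that the generalized function $F=f\mu$ on $D\setminus0$ satisfies
\begin{equation}\label{key}
\nabla_y\rho=F_u(y,\nabla_yr)\qquad\text{on }\mathcal O.
\end{equation}
Moreover $|\langle\nabla\rho(z,\cdot),v\rangle|\le F(v)$ for every $z\in M$ and every nonvanishing horizontal field $v$.
\end{Prop}

\begin{proof}
Put $r_x=r(x,\cdot)$ and $\rho_z=\rho(z,\cdot)$. Where $(x,y)\in\mathcal O$, the integral curves of $\nabla r_x$ are arcs of minimizers issuing from $x$. By additivity and the triangle inequality, $\rho_x\pm\rho_z$ is nondecreasing along them. So the derivatives of $\rho_x$ and $\rho_z$ along $\nabla r_x$ are measures, and
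\begin{equation}\label{dom}
|\langle\nabla\rho_z,\nabla r_x\rangle|\le\langle\nabla\rho_x,\nabla r_x\rangle .
\end{equation}
By (G1) and (G2) we can choose $x_1,\dots,x_m$ so that the fields $\nabla r_{x_i}$ form a frame of $D$ near the given point. Let $\mu$ be the sum of the corresponding right-hand sides of \eqref{dom}. Then $\nabla\rho_z=w_z\mu$, where $w_z$ is bounded uniformly in $z$. Since $\rho$ is continuous, $z\mapsto w_z$ is weak-$*$ continuous.

Define $f_q(v)=\sup_z|\langle w_z(q),v\rangle|$, with $z$ in a countable dense subset of $M$. For every $x$ we have $|\langle w_x,\cdot\rangle|\le f$ $\mu$-almost everywhere. By \eqref{dom}, $\langle w_x,\nabla r_x\rangle=f(\nabla r_x)$ almost everywhere on $\{y:(x,y)\in\mathcal O\}$. Thus $w_x(y)$ is a subgradient of $f_y$ at $\nabla r_x(y)$. For fixed $y$ the map $x\mapsto\nabla r_x(y)$ is a submersion to the unit sphere. Hence $f_y$ is differentiable at this vector for almost every $x$, and Fubini's theorem gives \eqref{key}.
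\end{proof}

By \eqref{key} and (G1), $F$ is determined by $\rho$. We call it the \emph{Lagrangian} of $\rho$. As $\rho$ is symmetric, \eqref{key} also holds with $x$ and $y$ interchanged.

\begin{Prop}\label{fund}
Locally on $\mathcal O$ we have $d_y\rho=\te(d_yr)$ and $d_x\rho=\te(d_xr)$, where $\te$ is a covector-valued generalized function on the ample part of $\Sigma$. It satisfies
\begin{equation}\label{sys}
\te(X_i)=F_{u_i}\ \ (i\le m),\qquad
\vec h\,\te(X_j)=\sum_{i\le m}u_i\,\te([X_i,X_j])+X_jF\ \ (j\le n),
\end{equation}
where $X_jF$ is taken at fixed $u_1,\dots,u_m$.
\end{Prop}

\begin{proof}
Homogeneity gives $F_{uu}u=0$. For a vector field $Z$ acting on $y$, it follows that $\langle\nabla_xr,Z\nabla_x\rho\rangle=0$. So $d_y\rho$ does not change when $x$ moves along the geodesic, that is, it depends only on $d_yr$. Next write $X_iX_j\rho=[X_i,X_j]\rho+X_jX_i\rho$, multiply by $u_i$, sum, and use \eqref{key}. This gives \eqref{sys}.

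Differentiating the first group of equations \eqref{sys} repeatedly along $\vec h$, and using the second, we get a linear algebraic system for $\te$. Its matrix is injective at ample covectors. Hence the local functions $\te$ agree. The statement for $x$ follows by symmetry.
\end{proof}

The algebraic system just obtained is the \emph{fundamental algebraic system} of \cite{JMZ1}, now with a generalized right-hand side. The next lemma is an analog of the first integrals found for Riemannian metrics in \cite{TM} and for smooth Finsler metrics in \cite{Buc}. Our proof has to be linear in $F$.

\begin{Lemma}\label{lax}
Let $S$ be the restriction of $F_{uu}$ to $u^\perp\subset D$. On the ample part of $\Sigma$ we have $\vec h(\tr S)=0$. If $Se=\lambda e$ for a smooth unit section $e$ of $u^\perp$ and a generalized function $\lambda$, then $\vec h\lambda=0$.
\end{Lemma}

\begin{proof}
Use $(\xi,t)=(d_xr,r)$ as local coordinates on $\mathcal O$. Then $\partial_t$ moves $y$ along the geodesic and corresponds to $\vec h$. Let $V$ be the tangent space at $\xi$ to the fiber of $\Sigma$, and let $K:V\to T_x^*M$ be the differential of $\te$ at $\xi$. It does not depend on $t$. For $e\in u^\perp\subset D(y)$, let $\beta e\in V$ be the derivative of $d_xr$ as $y$ moves in the direction $e$. The map $\beta$ is injective. Differentiating \eqref{key} in $x$ gives
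\begin{equation}\label{inter}
K\beta=\beta S .
\end{equation}

As $t$ runs over an interval, the images of $\beta$ span $V$. Indeed, suppose that $v\in T_xM$ annihilates them, and let $\phi(y)$ be the derivative of $r(\cdot,y)$ along $v$. The equation $|\nabla_yr|=1$ gives $\langle\nabla_yr,\nabla\phi\rangle=0$ identically. So $\nabla\phi=0$ along the arc. Differentiating the same identity shows that $d\phi$ solves \eqref{hom} along the arc. By ampleness $d\phi=0$ there, which means that $v$ annihilates $V$.

Therefore $C=\int\chi(t)\beta\beta^T\,dt$ is a positive definite form on $V^*$, for a bump function $\chi\ge0$. By \eqref{inter}, $K$ maps $V$ into $V$ and $KC=CK^T$. Thus $K$ is self-adjoint for the inner product $C^{-1}$, and taking adjoints in \eqref{inter} gives $\beta^*K=S\beta^*$. It follows that $S$ commutes with $\beta^*\beta$. So the left inverse $\beta^+=(\beta^*\beta)^{-1}\beta^*$ satisfies $\beta^+K=S\beta^+$.

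Now differentiate \eqref{inter} in $t$, in an orthonormal frame of $u^\perp$, and apply $\beta^+$. We get $\dot S=S\Omega-\Omega S$, with the smooth matrix $\Omega=\beta^+\dot\beta$. Both assertions follow, since $\lambda=\langle Se,e\rangle$ and $\dot\lambda=\langle\dot Se,e\rangle$.
\end{proof}

\begin{Lemma}\label{recover}
If $F$ is a continuous function over an open set $U$, then $\rho(\gamma(0),\gamma(T))=\int_0^TF(\dot\gamma)\,dt$ for every normal minimizer $\gamma$ in $U$.
\end{Lemma}

\begin{proof}
By the last part of Proposition \ref{lagr}, $\rho$ is locally bounded by a multiple of $d$. Let $L(\eta,t)$ be the $\rho$-distance between the endpoints of the normal arc of length $t$ with initial covector $\eta\in\Sigma$. Put $\omega(\eta)=\limsup_{t\downarrow0}L(\eta,t)/t$. For short arcs $L$ is additive and Lipschitz in $t$, so $L(\eta,t)=\int_0^t\omega(e^{\tau\vec h}\eta)\,d\tau$. By \eqref{key}, $\omega=F$ at ample covectors, hence almost everywhere. Fubini's theorem gives the formula for short arcs and almost every $\eta$. Continuity and (G3) extend it to all $\eta$, and additivity extends it to long minimizers.
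\end{proof}

\section{Proof of the main results}

\subsection{Main steps}
The proof rests on three propositions and a final step in Subsection \ref{final}. The first two propositions hold for any $D$.

\begin{Prop}\label{rot}
Near a regular point, $F$ is invariant under $SO(D_a)$ for every block $D_a$.
\end{Prop}

\begin{Prop}\label{mult}
Let $E\subset D$ be a subbundle of rank at least two such that $F$ is $SO(E)$-invariant. On the ample covectors with $\eta|_E\ne0$ there is a generalized function $\lambda$ such that $\vec h\lambda=0$ and $\te(Z)=\lambda\,\eta(Z)$ for all $Z\in\Lie(E)$, the module generated by the iterated brackets of sections of $E$.
\end{Prop}

Suppose now that $D_0=0$. Let $u^a$ be the component of $u$ in $D_a$, and put $s_a=|u^a|^2$. By Proposition \ref{rot}, $F=\psi(q,s)$, where $\psi$ is homogeneous of degree $\frac12$ in $s$. On $\{s>0\}$ write $\partial_a=\partial/\partial s_a$ and $\psi_a=\partial_a\psi$. The $f_q$ are uniformly bounded seminorms, even in each $u^a$, so
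\begin{equation}\label{bound}
0\le\psi_a\le C s_a^{-1/2}\mu .
\end{equation}
Proposition \ref{mult} gives, on ample unit covectors with $s>0$,
\begin{equation}\label{psia}
\vec h\psi_a=0,\qquad \te=2\psi_a\eta\ \text{ on }\Lie(D_a).
\end{equation}

Any nonempty open set contains a nonempty open set $U$ on which each equality $\psi_a=\psi_b$ holds either over all of $U$ or over no open subset. In the first case $\psi$ depends on $s_a$ and $s_b$ only through their sum, and we merge the two blocks. After all such mergers we call $U$ \emph{reduced}, and keep the notation $D_1,\dots,D_k$. Relations \eqref{bound} and \eqref{psia} remain valid.

\begin{Prop}\label{prod}
A reduced set contains a nonempty open set $U$ on which
\[
(U,D)=\prod_a(M_a,D_a),\qquad g=\sum_ae^{2\varphi_a}g_a,
\]
where $g_a$ is a metric on $(M_a,D_a)$ and $\varphi_a\in C^\infty(U)$. For $X\in D_c$ put $\theta_c=0$, $\theta_b=X\varphi_b$ for $b\ne c$, and $\Gamma_X=\sum_b\theta_bs_b(\partial_c-\partial_b)$. Then
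\begin{equation}\label{transport}
X\psi=2\Gamma_X\psi,\qquad X\psi_a=-2\Gamma_X\psi_a\quad(1\le a\le k),
\end{equation}
where $X$ acts at fixed $s$.
\end{Prop}

\subsection{Proof of Proposition \ref{rot}}
For a skew-symmetric operator $A$ on $D(q)$, let $\partial_A$ denote the vector field $u\mapsto Au$.

\medskip\noindent\emph{Step 1: passage to the symbol.}
We use the weighted limit of \cite{JMZ1}. Choose the frame adapted to the flag, with $X_j$ of weight $w_j$, and let $c_{ij}^l$ be its structure functions. Multiply $u_j$ and $\te(X_j)$ by $\varepsilon^{w_j-1}$, and $\vec h$ by $\varepsilon$. In \eqref{sys}, each $c_{ij}^l$ with $i\le m$ acquires the factor $\varepsilon^{1+w_j-w_l}$, and each derivative along $M$ acquires a positive power of $\varepsilon$. The coefficients are smooth in $\varepsilon$, and at $\varepsilon=0$ the system becomes
\begin{equation}\label{flat}
\te|_D=F_u,\qquad \vec h_q\,\te(z)=\te([u,z])\quad(z\in\m(q)).
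\end{equation}
Here $\vec h_q$ is the field on $\m(q)^*$ given by $\vec h_q\eta(z)=\eta([u,z])$.

Call a covector \emph{flat-ample} if it is ample for the Carnot group of $\m(q)$. At such a covector, some $n$ equations of the algebraic system have a determinant $\delta$ that is nonzero at $\varepsilon=0$. So for small $\varepsilon$ the corresponding covector of $M$, which has the same $u$, is ample. Solving these equations gives $\te=P_\varepsilon F$, where $P_\varepsilon$ is a linear differential operator with coefficients smooth in $\varepsilon$. Letting $\varepsilon\to0$, we see that $P_0F$ solves \eqref{flat} on $\{\delta\ne0\}$. Neither $P_0$ nor \eqref{flat} contains derivatives along $M$. Hence, for $\mu$-almost every $q$ and each of the countably many choices of equations, $P_0f_q$ solves \eqref{flat} with $f_q$ in place of $F$.

\medskip\noindent\emph{Step 2: invariance under $\A$.}
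Let $W$ be the set of unit vectors in $D(q)$ that come from flat-ample covectors. Its complement $Z$ in the sphere is a proper algebraic subset. We have $\tr S=(\Delta+m-1)F$, where $\Delta$ is the spherical Laplacian. The expression $\vec h(\tr S)$ is affine in $u_{m+1},\dots,u_n$, with linear part $\partial_A\tr S$, where $A\in\A$ is determined by these variables. So Lemma \ref{lax} shows that, for $\mu$-almost every $q$ and all $A\in\A$, the bounded function $w=\partial_Af_q$ satisfies
\begin{equation}\label{ell}
(\Delta+m-1)w=0\quad\text{on }W.
\end{equation}
Fix such a $q$, for which Step 1 also applies, and write $f=f_q$. We claim that \eqref{ell} holds on the whole sphere.

Let $Z_1$ be the set of points near which $Z$ is a smooth hypersurface. Every $\partial_A$ with $A\in\A$ is tangent to $Z_1$. Otherwise the covectors over $Z_1$ would form a hypersurface of non-ample covectors that is somewhere transversal to $\vec h_q$. By analyticity the flow of $\vec h_q$ preserves non-ampleness, so this would contradict (G1).

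Near a point of $Z_1$, let $\tau$ be the signed spherical distance to $Z_1$, and let $\mathbf n$ be its gradient. The Killing fields $\partial_A$ preserve $\tau$. Therefore $\mathbf n\perp\A u$, the fields $\mathbf n$ and $\partial_A$ commute, and the derivative of $\mathbf n$ along $\partial_A$ is $A\mathbf n$. For $z\in D$, equation \eqref{flat} reads $\partial_Af_u=\tilde Au$, where $A,\tilde A\in\A$ are the restrictions of $\eta,\te$ to $\m_{-2}$. Thus $\langle\partial_Af_u,\mathbf n\rangle=0$ on $W$ for an open set of $A$, and hence for all $A$. Consequently, for $\tau\ne0$,
\[
\mathbf n(w)=\partial_A\langle f_u,\mathbf n\rangle=\langle f_u,A\mathbf n\rangle .
\]
Both $Au$ and $A\mathbf n$ are tangent to the level sets of $\tau$, and $f$ is continuous. So $w$, viewed as a function of $\tau$ with values in generalized functions on $Z_1$, is $C^1$ across $\tau=0$. Equation \eqref{ell} expresses $\partial_\tau^2w$ through $\partial_\tau w$ and tangential derivatives of $w$. It therefore holds across $Z_1$.

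The closed semialgebraic set $Z\setminus Z_1$ has codimension at least two in the sphere, so it is removable for bounded solutions. This proves the claim. The solutions of \eqref{ell} on the sphere are linear functions, whereas $w$ is even. Hence $\partial_Af=0$ for all $A\in\A$.

\medskip\noindent\emph{Step 3: invariance under $SO(D_a)$.}
For smooth functions we use the following result, proved in Appendix \ref{app}.

\begin{Prop}\label{alg}
Let $f$ be a smooth function, homogeneous of degree one, on an open cone in $D(q)\setminus0$, with $\partial_Af=0$ for all $A\in\A$. Suppose that \eqref{flat}, with $F=f$, has a smooth solution on an open set of flat-ample unit covectors that is dense in the fiber over each unit vector of the cone. Then $\partial_Bf=0$ for every $B\in\mathfrak{so}(D_a)$ and every block $D_a$.
\end{Prop}

We reduce to this case. Fix a choice of equations with $\delta\not\equiv0$. If a function $f$ is killed by all $\partial_A$, then $\vec h_qf_u=Af_u$. So the condition that $P_0f$ solve \eqref{flat} takes the form $Q(\eta)f_u=0$, where $Q$ is a polynomial matrix after clearing denominators. Separate the monomials in $u_{m+1},\dots,u_n$. Over the vectors $u$ with $\delta(u,\cdot)\not\equiv0$, the condition then says that $f$ is killed by finitely many polynomial vector fields. These fields are tangent to the unit sphere, because $|u|$ is a solution.

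Together with the $\partial_A$ they generate a Lie algebra that kills $f_q$. Off a proper algebraic subset of the sphere, this algebra spans an involutive distribution of constant rank. Its smooth local first integrals, extended by homogeneity, satisfy the hypotheses of Proposition \ref{alg}. So the distribution contains the fields $\partial_B$, $B\in\mathfrak{so}(D_a)$. Hence $\partial_Bf_q=0$ almost everywhere. Since $f_q$ is Lipschitz, it is $SO(D_a)$-invariant. \qed

\subsection{Proof of Proposition \ref{mult}}
By invariance, the $E$-component of $F_u$ is a multiple $\lambda$ of the $E$-component of $u$, and $\lambda$ is even in $u$. For $B\in\mathfrak{so}(E)$ we have $SBu=BF_u=\lambda Bu$. So $\vec h\lambda=0$ by Lemma \ref{lax}.

Consider pairs in $\mathcal O$ joined by short arcs along which $\eta|_E\ne0$. Then $\lambda$ takes the same value at both ends. By \eqref{key}, $Y\rho=\lambda\,Yr$ for every section $Y$ of $E$, whether it acts on $x$ or on $y$. Choose a section $X$ of $E$, acting on $x$, with $Xr\ne0$. For a vector field $Z$ acting on $y$ put
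\[
\widehat Z=Z-\frac{Zr}{Xr}\,X .
\]
This is the only field congruent to $Z$ modulo $X$ that kills $r$. Since $X$ commutes with all fields acting on $y$, we get $[\widehat Z,\widehat{Z'}]=\widehat{[Z,Z']}$. Now $\widehat Z\rho=0$ for sections $Z$ of $E$, and hence for all $Z\in\Lie(E)$. This says that $Z\rho=\lambda\,Zr$. \qed

\subsection{Proof of Proposition \ref{prod}}
We first explain why identities on the ample set can be separated into coefficients.

\begin{Lemma}\label{sep}
Let $D_0=0$. Consider an identity that is polynomial in $u_1,\dots,u_n$, with coefficients that are generalized functions of $(q,s)$. If it holds on the ample unit covectors with $s>0$, then it holds on all unit covectors with $s>0$.
\end{Lemma}

\begin{proof}
The fiber over $(q,s)$ is a product of spheres of positive dimension and an affine space. It is connected and analytic, so it suffices to find one ample covector in it. The subalgebras $\m^a$ generated by the blocks commute and span $\m(q)$. The flat version of \eqref{hom} restricts to the same equation on each $\m^a$. Hence a covector is flat-ample if all its restrictions to the $\m^a$ are ample. By (G1) and scaling, such covectors exist with any prescribed $s>0$. Step 1 above turns them into ample covectors of $M$.
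\end{proof}

Next consider the linear relations $\sum_a\alpha_a(q)\psi_a=0$, with smooth coefficients, that hold over open subsets of $U$. At each point, the values of their coefficient vectors form a subspace of $\R^k$, of lower semicontinuous dimension. After shrinking $U$ these subspaces form a smooth bundle, and every smooth section of it is a relation. Since $U$ is reduced, the annihilator of this bundle does not lie in a hyperplane $\{\ell_a=\ell_b\}$ over any open set. Shrinking again, we obtain a smooth map $\ell:U\to\R^k$ with pairwise distinct components that satisfies every such relation.

\medskip\noindent\emph{The distribution.}
Shrink $U$ so that each $\Lie(D_a)$ is the module of sections of a subbundle $\mathcal F_a$. These subbundles span $TU$, because the $\m^a$ span $\m$. Suppose that $\sum Z_a=0$, with $Z_a$ a local section of $\mathcal F_a$. By \eqref{psia} and Lemma \ref{sep}, $\sum\psi_aZ_a=0$. Hence $\sum\ell_aZ_a=0$. Iterating gives $\sum\ell_a^pZ_a=0$ for all $p$, so all $Z_a$ vanish. Thus $TU=\bigoplus\mathcal F_a$.

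Take an orthonormal frame adapted to the blocks, and a field $X\in D_c$ of this frame. By \eqref{hom}, \eqref{sys} and \eqref{psia},
\[
X\psi=\sum_{i\le m}u_i\,(2\psi_c\eta-\te)([X_i,X]).
\]
The terms with $X_i\in D_c$ vanish by \eqref{psia}, and $[D_a,D_c]\subset D$ for $a\ne c$. Therefore
\begin{equation}\label{EL}
X\psi=2\sum_{a,b\ne c}(\psi_c-\psi_b)\sum_{X_i\in D_a,\ X_j\in D_b}u_iu_j\langle[X_i,X],X_j\rangle .
\end{equation}
Let $a,b,c$ be distinct, and take frame fields $X_i\in D_a$, $X_j\in D_b$, $X_l\in D_c$. Put
\[
t_a=\langle[X_j,X_l],X_i\rangle,\qquad t_b=\langle[X_l,X_i],X_j\rangle,\qquad t_c=\langle[X_i,X_j],X_l\rangle .
\]
The coefficient of $u_iu_j$ in \eqref{EL} gives $(\ell_c-\ell_a)t_a=(\ell_c-\ell_b)t_b$, and the cyclic permutations of this equation hold as well. Multiplying the three equations gives $t_at_bt_c=0$, and then all three numbers vanish. (A similar three-index system is used in \cite{LZ}.)

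We have shown that $[D_a,D_b]\subset D_a+D_b$ for $a\ne b$. By the Jacobi identity, $[\mathcal F_b,D_a]\subset D_a+\mathcal F_b$, and then $[\mathcal F_a,\mathcal F_b]\subset\mathcal F_a+\mathcal F_b$. So all sums of the $\mathcal F_a$ are integrable. Locally they define a product $U=\prod M_a$ of connected manifolds, and $D_a$ is a distribution on the factor $M_a$.

\medskip\noindent\emph{The metric.}
For $b\ne c$, consider the quadratic form $u^b\mapsto\sum u_iu_j\langle[X_i,X],X_j\rangle$ on $D_b$. It is one half of the derivative of $g|_{D_b}$ along $X$. By \eqref{EL} and Lemma \ref{sep}, its trace-free part is killed by multiplication by $\psi_c-\psi_b$, so it vanishes. As $D_c$ is bracket-generating on $M_c$, the conformal class of $g|_{D_b}$ is constant along $M_c$. Hence $g=\sum e^{2\varphi_b}g_b$, and the form above equals $\theta_bs_b$. Now \eqref{EL} is the first equation in \eqref{transport}. Equation \eqref{hom} gives
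\[
\vec hs_b=2\sum_{a\ne b}\bigl(s_a\,d\varphi_a(u^b)-s_b\,d\varphi_b(u^a)\bigr).
\]
The coefficients of $u_1,\dots,u_m$ in $\vec h\psi_a=0$ then give the second equation. By homogeneity, both equations extend from $\sum s_a=1$ to all $s>0$. \qed

\subsection{Completing the proof of Theorem \ref{main}}\label{final}
Shrink $U$, keeping its product form, so that each of the forms $d\varphi_a|_{D_c}$ and $d(\varphi_a-\varphi_b)|_{D_c}$, with $a,b\ne c$, is either zero or nowhere zero. Write $c\to a$ if $d\varphi_a|_{D_c}\ne0$, and put $I(c)=\{a:c\to a\}$.

Let $X\in D_c$. Apply $\partial_a$ to the first equation in \eqref{transport} and compare with the second. This gives
\begin{equation}\label{exact}
2\partial_a(\Gamma_X\psi)=\theta_a(\psi_c-\psi_a),
\end{equation}
and hence, for all $a$ and $b$,
\begin{equation}\label{closed}
\theta_a\,\partial_b(\psi_a-\psi_c)=\theta_b\,\partial_a(\psi_b-\psi_c).
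\end{equation}
We will use two consequences.
\begin{itemize}
\item[(a)] If $c\to a$, then $\psi_a-\psi_c$ depends only on $q$ and the $s_b$ with $b\in I(c)$. This follows from \eqref{closed}.
\item[(b)] If $\psi_a-\psi_c$ is independent of $s_c$ over an open set, then it is nonnegative there. To see this, let $s_c\to\infty$ and use \eqref{bound}. Since $U$ is reduced, for $a\ne c$ there is no open set over which $\psi_a-\psi_c$ is independent of both $s_a$ and $s_c$.
\end{itemize}

\medskip\noindent\emph{The arrows define a forest.}
By (a) and (b), $c\to a$ implies $\psi_a\ge\psi_c$. So there are no cycles. Suppose that $c\to a\to b$. By (a), $\psi_b-\psi_a$ is independent of $s_a$ and $s_c$. Therefore $\partial_b(\psi_a-\psi_c)$ and $\partial_a(\psi_b-\psi_c)$ both equal $\partial_a(\psi_a-\psi_c)$. By (a) and (b), the latter vanishes over no open set. Now \eqref{closed} gives
\begin{equation}\label{inherit}
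X\varphi_b=X\varphi_a\qquad(X\in D_c,\ c\to a\to b).
\end{equation}
In particular the relation $\to$ is transitive.

If $c\to a$ and $c'\to a$ with $c\ne c'$, then there is an arrow between $c$ and $c'$. Otherwise (a) would make $\psi_c-\psi_{c'}$ independent of $s_c$ and $s_{c'}$, contrary to (b). So $\to$ is the ancestor relation of a forest. Put
\[
T(a)=\{a\}\cup I(a),\qquad\sigma_a=\sum_{b\in T(a)}s_b,\qquad h_a=\psi_a-\psi_c,
\]
where $c$ is the parent of $a$. For a root put $h_a=\psi_a$. Call $a$ and $a'$ \emph{twins} if both are roots, or if they have the same parent $c$ and $d(\varphi_a-\varphi_{a'})|_{D_c}=0$.

Let $a,a'$ be children of $c$, possibly equal, and let $b\in I(a')$. By (a),
\[
(\partial_b-\partial_{a'})h_a=(\partial_a-\partial_c)(\psi_b-\psi_{a'})=0,\qquad
\partial_{a'}h_a-\partial_ah_{a'}=\partial_c(h_a-h_{a'})=0 .
\]
The same holds for roots, with $\partial_c$ omitted. If $a,a'$ are not twins, \eqref{closed} then gives $\partial_{a'}h_a=0$. Thus $h_a$ depends only on $q$ and the variables $\sigma_{a'}$ of the twins of $a$. For a class $J$ of twins put $\Psi_J=2\sum_{a\in J}\sigma_ah_a$. The $h_a$ are homogeneous of degree $-\frac12$, so Euler's formula gives
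\begin{equation}\label{sum}
\partial\Psi_J/\partial\sigma_a=h_a\quad(a\in J),\qquad\psi=\sum_J\Psi_J .
\end{equation}

\medskip\noindent\emph{Each class gives a warped product.}
Fix $J$ and put $T=\bigcup_{a\in J}T(a)$. Define
\[
B=\prod_{e\notin T}M_e,\qquad N_a=\prod_{b\in T(a)}M_b,\qquad N=\prod_{a\in J}N_a .
\]
Let $X\in D_e$ with $e\notin T$. By \eqref{inherit} and the definition of twins, $X\varphi_b$ has the same value $\theta(X)$ for all $b\in T$. Hence $\Gamma_X\sigma_a=-\theta(X)\sigma_a$ for $a\in J$. If instead $Y\in D_e$ with $e\in T$, then $\Gamma_Y\sigma_a=0$. So \eqref{transport} gives
\begin{equation}\label{ha}
Xh_a=-\theta(X)h_a,\qquad Yh_a=0\qquad(a\in J).
\end{equation}
If $J$ is the class of roots, then $B$ is a point and we put $\alpha=0$. Otherwise $h_a$ vanishes over no open set. Take horizontal fields $X$ on $B$ and $Y$ on $N$. They commute, so \eqref{ha} gives $Y\theta(X)=0$. It follows that there is one function $\alpha$ on $B$ such that $\varphi_b-\alpha$ is a function on $N$ for every $b\in T$.

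No arrow leaves any of the sets $T(a)$. Therefore $U=B\times_\alpha N$, and $N$ is the direct product of the $N_a$. By \eqref{ha}, $e^\alpha h_a$ is independent of $q$. By \eqref{bound} and (b), it is a nonnegative function bounded by a multiple of $\sigma_a^{-1/2}$. Hence $\Psi_J$ extends continuously to $\sigma\ge0$ and has the form
\[
\Psi_J=\widehat\Psi_J\bigl((e^{-\alpha}\sqrt{\sigma_a})_{a\in J}\bigr),
\]
where $\widehat\Psi_J$ is homogeneous of degree one and independent of $q$. The number $e^{-\alpha}\sqrt{\sigma_a}$ is the length of the projection of $u$ to $N_a$. In particular $F$ is continuous, and it is a seminorm on every fiber.

It remains to see that $\widehat\Psi_J$, extended evenly in each coordinate, is a seminorm. For the class of roots it is the restriction of $F$ to the root blocks. If $J$ has parent $c$, restrict \eqref{sum} to the $s$ supported on $J\cup\{c\}$. It reads
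\[
\psi=\Psi_J+C(q)\Bigl(s_c+\sum_{a\in J}s_a\Bigr)^{1/2}.
\]
Subtract $C(q)\sqrt{s_c}$ and let $s_c\to\infty$. This exhibits $\Psi_J$ as a limit of convex functions of $(u^a)_{a\in J}$, as required.

Thus $F$ is the Lagrangian of a finite sum of elementary pseudometrics. By Lemma \ref{recover}, this sum agrees with $\rho$ on short normal minimizers. By (G3) and continuity, it agrees with $\rho$ near the diagonal. A set $U$ of this kind was found inside an arbitrary nonempty open set, so Theorem \ref{main} is proved. \qed

\subsection{Proof of Theorem \ref{rigid} and of the corollaries}

\begin{proof}[Proof of Theorem \ref{rigid}]
(2) Suppose that $F$ is $SO(E)$-invariant and that $E$ is bracket-generating. Proposition \ref{mult} gives $F_u=\lambda u$ on an open set that has full measure in each unit sphere. So $F=\lambda(q)|u|$. The equation $\vec h\lambda=0$ now says that all horizontal derivatives of $\lambda$ vanish. Hence $\lambda$ is locally constant, and Lemma \ref{recover} with (G3) gives $\rho=\lambda d$ locally. By Proposition \ref{rot}, this applies when $E$ is a bracket-generating block.

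(1) A nontrivial warped product carries the projective metric $d+d_N$, so it is not rigid. Conversely, suppose that no open set is a nontrivial warped product, and work near a regular point. If all $\psi_a$ coincide, the argument for (2) applies with $E=D$.

Otherwise some $\psi_a-\psi_b$ has nonempty support in $\Sigma\cap\{s>0\}$. By \eqref{psia} and Lemma \ref{sep}, this support is invariant under $\vec h$. It is also invariant under the rotations of the blocks. Brackets of these rotation fields with $\vec h$ project to vectors spanning $D$. So the module generated by all their iterated brackets contains lifts of $X_1,\dots,X_m$, and hence lifts of the brackets of these fields. By the orbit theorem \cite{Sus}, each orbit has an open projection to $M$. We can therefore find a reduced set with at least two blocks. There Subsection \ref{final} produces a nontrivial warped product: either there is an arrow, or the metric is a direct product of at least two factors. This is a contradiction.

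(3) If an open subset of $(M,D)$ is a product, choose $g$ to be a product metric on a smaller open set. This metric is not rigid. Conversely, suppose that $D_0\ne0$ at a regular point. Then a nonvanishing local section of $D_0$ preserves $D$, and straightening it splits off a factor $(\R,T\R)$. So a distribution that is nowhere a product has no Cauchy characteristics, and (1) applies to every metric on it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{carnot}]
Here $D_0=0$, the blocks are left-invariant, and $\vec hs_a=0$. By \eqref{psia} and Lemma \ref{sep}, all horizontal derivatives of the $\psi_a$ vanish. So $F=\Psi(\sqrt{s_1},\dots,\sqrt{s_k})$ for a fixed seminorm $\Psi$. Merge the blocks with equal $\psi_a$. Then $G$ itself is reduced, and $\ell$ can be chosen constant. The proof of Proposition \ref{prod} shows that the commuting subalgebras generated by the blocks form a direct sum. Thus $G$ is their direct product. Lemma \ref{recover} and (G3) give the formula on $G\times G$.
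\end{proof}

\begin{proof}[Proof of Corollary \ref{affine}]
It suffices to show that there are no arrows. In the first case $\vec h\psi=0$, so $X\psi=-2\Gamma_X\psi$. Together with \eqref{transport} this gives $\Gamma_X\psi=0$, and \eqref{exact} forces all $\theta_a$ to vanish. In the second case $F$ is the given field of norms. A class $J$ with parent $c$ would contribute a nonzero seminorm vanishing on $D_c$, which is not differentiable at the points of $D_c$. This is impossible, because a sum of convex functions is differentiable only where all its summands are.
\end{proof}

\appendix
\section{Proof of Proposition \ref{alg}}\label{app}

Write $D=\m_{-1}$. By continuity it suffices to work at a unit vector $u$ near which the eigenvalues of the Hessian of $f$ on $u^\perp$ have constant multiplicities. Let $\nu$, $S$ and $\kappa$ be the first, second and third derivatives of $f$ at $u$. We write $\kappa(x,y)$ for the vector dual to $\kappa(x,y,\cdot)$. Let $E_i\subset u^\perp$ be the eigenspaces of $S$, with distinct eigenvalues $\lambda_i$ and orthogonal projections $P_i$. Put $K_i=E_i+\R u$.

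If $\partial_Af=0$, two differentiations give
\begin{equation}\label{equiv}
SAu=A\nu,\qquad\kappa(Au,x,y)=\langle(AS-SA)x,y\rangle .
\end{equation}
Since $\A=\m_{-2}^*$, these identities mean that
\begin{equation}\label{br}
[\nu,y]=[u,Sy]\quad(y\in D),\qquad(\lambda_i-\lambda_l)[x,y]=[u,\kappa(x,y)]\quad(x\in E_i,\ y\in E_l).
\end{equation}

\subsection{Identities of second and third order}
Take a covector $\eta$ over $u$ in the given open set. Let $A,\eta_3$ be its restrictions to $\m_{-2},\m_{-3}$, and let $\tilde A,\te_3$ be those of $\te$. On the Carnot group, let $r$ be the distance from a nearby earlier point of the geodesic with covector $\eta$ at the identity. Let $\varrho$ be the integral of $f(\dot\gamma)$ along the minimizers from that point. Both functions are smooth near the identity. Along a variation with left-trivialized field $\mathsf J$ we have $\delta u=\dot{\mathsf J}+[u,\mathsf J]$. So \eqref{flat} gives $\frac d{dt}\te(\mathsf J)=\langle f_u,\delta u\rangle$, and therefore $d\varrho=\te(dr)$. In particular $\nabla\varrho=f_u(\nabla r)$.

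Regard vectors of $D$ as left-invariant fields, and put $Hx=x(\nabla r)$. Then $H-H^T=A$ and $H^Tu=0$, so $Hu=Au$. Let $S_i$ and $\kappa_i$ be the second and third derivatives of $f-\lambda_i|\cdot|$ at $u$. The kernel of $S_i$ is $K_i$. Let $R_i$ be the inverse of $S_i$ on $K_i^\perp$, and put $B_i=\tilde A-\lambda_iA$. Differentiating the horizontal gradient of $w=\varrho-\lambda_ir$ gives
\[
B_i=S_iH-H^TS_i .
\]
Hence $B_ia=S_iHa\in K_i^\perp$ for $a\in K_i$. In particular
\begin{equation}\label{second}
B_iu=S_iAu,\qquad\tilde A=\lambda_iA\ \text{ on }[K_i,K_i].
\end{equation}

One more differentiation gives $a(b(c\,w))=\kappa_i(Ha,Hb,c)$ for $a,b,c\in K_i$. Therefore
\[
dw([a,[u,c]])=\kappa_i(Ha,Au,c)-\kappa_i(Ha,Hc,u).
\]
Homogeneity gives $\kappa_i(u,\cdot,\cdot)=-S_i$, and \eqref{equiv} applies to $f-\lambda_i|\cdot|$. We obtain
\begin{equation}\label{third}
(\te_3-\lambda_i\eta_3)([a,[u,c]])=\langle B_ia,\ R_iB_ic-Ac\rangle=:q_i(a,c)\qquad(a,c\in K_i).
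\end{equation}

Apply \eqref{equiv} to $B_i\in\A$. For $a\in E_i$ and $y\in E_l$ with $l\ne i$, it gives
\[
(\lambda_i-\lambda_l)\langle B_ia,y\rangle=\kappa(S_iAu,a,y).
\]
Together with \eqref{second}, this expresses $B_i|_{K_i}$ linearly through $A$. So $q_i(a,c)$ is a quadratic form in $A$ alone, and these formulas define it for every $A\in\A$. If $Au\in E_j$, they give $B_ia=(\lambda_j-\lambda_i)\sum_{l\ne i}P_lAa$, and hence
\begin{equation}\label{qform}
q_i(a,c)=(\lambda_j-\lambda_i)\sum_{l\ne i}\frac{\lambda_j-\lambda_l}{\lambda_l-\lambda_i}\,\langle P_lAa,P_lAc\rangle .
\end{equation}
In particular $q_i(u,c)=0$ for such $A$.

For each $i$, let $z_i$ be a linear combination of elements $[a,[u,c]]$ with $a,c\in K_i$, and let $Q_i$ be the same combination of the forms $q_i(a,c)$. We claim that
\begin{equation}\label{vander}
\textstyle\sum_iz_i=0\quad\Longrightarrow\quad Q_i=0\ \text{ for every }i.
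\end{equation}
Indeed, \eqref{third} gives $\eta_3(\sum\lambda_iz_i)+\sum Q_i(A)=0$ for a dense set of pairs $(A,\eta_3)$. So $\sum\lambda_iz_i=0$ and $\sum Q_i=0$. Repeating the argument gives $\sum\lambda_i^pQ_i=0$ for all $p$, which proves \eqref{vander}.

\subsection{Three distinct eigenspaces do not interact}

\begin{Lemma}\label{tri}
If $A\in\A$, $Au\in E_j$, and $i,j,l$ are distinct, then $P_lAP_i=0$.
\end{Lemma}

\begin{proof}
First let $x\in E_i$ and $y\in E_p$ with $p\ne i$, and put $\xi=\nu-\lambda_iu$. By \eqref{br}, $[\xi,v]=[u,S_iv]$ for all $v\in D$. So $\xi$ commutes with $u$ and $x$, and
\[
(\lambda_p-\lambda_i)[x,[u,y]]=[x,[\xi,y]]=[\xi,[x,y]].
\]
Since $[x,y]\in[u,D]$ by \eqref{br}, it follows that $[x,[u,y]]\in[u,[u,D]]$.

Now take $x\in E_i$, $y\in E_j$ and $z\in E_l$. By \eqref{br} and the previous paragraph,
\[
(\lambda_j-\lambda_l)[x,[y,z]]\equiv[x,[u,P_i\kappa(y,z)]]\mod[u,[u,D]],
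\]
and the same holds for the cyclic permutations. So the Jacobi identity for $x,y,z$ is a relation of the kind in \eqref{vander}. By \eqref{qform}, the terms from $[u,[u,D]]$ contribute nothing when $Au\in E_j$. Hence $q_i(x,P_i\kappa(y,z))$ vanishes at $A$. Choose $y=Au$ and $x=P_i\kappa(Au,z)$. We get
\begin{equation}\label{cartan}
\sum_{p\ne i,j}\frac{\lambda_j-\lambda_p}{\lambda_p-\lambda_i}\,|P_pAx|^2=0 .
\end{equation}

We finish with a sign argument modeled on Cartan's treatment of isoparametric hypersurfaces \cite{Car}. Suppose that the lemma fails, and choose a counterexample $(A,i,j,l)$ with $|\lambda_i-\lambda_j|$ minimal. If $P_pAx\ne0$ in \eqref{cartan}, then $(A,p,j,i)$ is also a counterexample. So $\lambda_p$ does not lie between $\lambda_i$ and $\lambda_j$, and the coefficient of this term is negative. Hence all terms vanish, and $P_lAx=0$. By \eqref{equiv},
\[
|x|^2=\kappa(Au,x,z)=(\lambda_i-\lambda_l)\langle Ax,z\rangle=0 .
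\]
Thus $P_i\kappa(Au,z)=0$ for all $z\in E_l$. By \eqref{equiv} again, $P_lAP_i=0$, a contradiction.
\end{proof}

\subsection{Completing the proof}
Put $\mathfrak z_i=[K_i,K_i]$. By \eqref{br}, these spaces span $\m_{-2}$. By \eqref{second}, a relation $\sum z_i=0$ with $z_i\in\mathfrak z_i$ implies $\sum\lambda_iz_i=0$. So the sum is direct. Let $\A=\bigoplus\A_j$ be the dual decomposition. An operator $A\in\A_j$ satisfies $Au\in E_j$ and $P_iAP_i=0$ for $i\ne j$. By Lemma \ref{tri}, it maps $E_j^\perp$ into $E_j$.

Since the multiplicities are constant, $\kappa(y,y',x)=\langle y,y'\rangle\,d\lambda_j(x)$ for $y,y'\in E_j$ and $x\perp u$. So \eqref{equiv} gives
\begin{equation}\label{rankone}
Ax=\frac{d\lambda_j(x)}{\lambda_i-\lambda_j}\,Au\qquad(A\in\A_j,\ x\in E_i,\ i\ne j).
\end{equation}

Let $A\in\A_j$ and $A'\in\A_i$ with $i\ne j$. The eigenvalue $\lambda_j$ is killed by $\partial_{A'}$, so \eqref{rankone} gives $AA'u=0$. Also $A'(E_i^\perp)=\R A'u$ by \eqref{rankone}. Hence $AA'$ vanishes on $E_i^\perp$. In the same way $A'A$ vanishes on $E_j^\perp$, so its transpose $AA'$ takes values in $E_j$.

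The commutator $[A,A']$ kills $u$, and its vector field kills $f$. By \eqref{equiv}, it commutes with $S$. For $x\in E_i$ we conclude that $AA'x=[A,A']x$ lies in $E_i\cap E_j=0$. Therefore $AA'=0$.

Let $V_j$ be the sum of the images of the operators in $\A_j$. We have shown that the $V_j$ are mutually orthogonal. Their sum is $D_0^\perp$, and the orthogonal projection onto each $V_j$ belongs to $\mathcal C$. So every block $D_a$ lies in some $V_j$. For $A\in\A_j$, \eqref{equiv} gives $A(\nu-\lambda_ju)=0$, which means that $\nu-\lambda_ju\perp V_j$. Hence, for $B\in\mathfrak{so}(D_a)$,
\[
\partial_Bf=\langle\nu,Bu\rangle=\lambda_j\langle u,Bu\rangle=0 .
\]
This proves Proposition \ref{alg}. \qed

\begin{thebibliography}{99}
\bibitem{ABB} A. Agrachev, D. Barilari, U. Boscain, \emph{A comprehensive introduction to sub-Riemannian geometry}, Cambridge University Press, 2020.
\bibitem{ABR} A. Agrachev, D. Barilari, L. Rizzi, \emph{Curvature: a variational approach}, Mem. Amer. Math. Soc. 256 (2018), no. 1225; arXiv:1306.5318.
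\bibitem{Buc} I. Bucataru, \emph{Invariant volume forms and first integrals for geodesically equivalent Finsler metrics}, arXiv:2111.13374.
\bibitem{Bus} H. Busemann, \emph{Problem IV: Desarguesian spaces}, Proc. Sympos. Pure Math. 28, Amer. Math. Soc., 1976.
\bibitem{Car} \'E. Cartan, \emph{Familles de surfaces isoparam\'etriques dans les espaces \`a courbure constante}, Ann. Mat. Pura Appl. 17 (1938).
\bibitem{Eis} L. P. Eisenhart, \emph{Symmetric tensors of the second order whose first covariant derivatives are zero}, Trans. Amer. Math. Soc. 25 (1923).
\bibitem{JMZ1} F. Jean, S. Maslovskaya, I. Zelenko, \emph{On projective and affine equivalence of sub-Riemannian metrics}, Geom. Dedicata 203 (2019); arXiv:1801.04257.
\bibitem{JMZ2} F. Jean, S. Maslovskaya, I. Zelenko, \emph{On Weyl's type theorems and genericity of projective rigidity in sub-Riemannian geometry}, Geom. Dedicata 213 (2021); arXiv:2001.08584.
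\bibitem{LC} T. Levi-Civita, \emph{Sulle trasformazioni delle equazioni dinamiche}, Ann. Mat. Pura Appl. 24 (1896).
\bibitem{LZ} Z. Lin, I. Zelenko, \emph{On Eisenhart's type theorem for sub-Riemannian metrics on step 2 distributions with ad-surjective Tanaka symbols}, arXiv preprint, August 2023.
\bibitem{Lyt} A. Lytchak, \emph{Affine images of Riemannian manifolds}, Math. Z. 270 (2012); arXiv:1001.0804.
\bibitem{Pog} A. V. Pogorelov, \emph{Hilbert's fourth problem}, Winston \& Sons, 1979.
\bibitem{RT} L. Rifford, E. Tr\'elat, \emph{Morse--Sard type results in sub-Riemannian geometry}, Math. Ann. 332 (2005).
\bibitem{SZ} C. Sinkule, I. Zelenko, \emph{Levi-Civita's type theorem for projectively equivalent sub-Riemannian metrics on step 2 distributions}, arXiv:2610.40288.
\bibitem{Sus} H. J. Sussmann, \emph{Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. 180 (1973).
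\bibitem{Sz} Z. I. Szab\'o, \emph{Hilbert's fourth problem, I}, Adv. Math. 59 (1986).
\bibitem{TM} P. Topalov, V. S. Matveev, \emph{Geodesic equivalence and integrability}, arXiv:math/9911062.
\bibitem{Z} I. Zelenko, \emph{On geodesic equivalence of Riemannian metrics and sub-Riemannian metrics on distributions of corank 1}, arXiv:math/0406111.
\end{thebibliography}

\end{document}
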